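\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eg}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{fact}[defi]{Fact}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\oFac}{\overline{\operatorname{Fac}}}
\newcommand{\BAR}{\operatorname{Bar}}

\title{Self-dual operads from all convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The standard cellular diagonals of simplices and cubes are coassociative, while those of associahedra and permutahedra are not. Arkhipov and Poliakova \cite{AP} suggested that all the higher corrections should be read off from a single colored operad. To a directed polytope $P$ they attach an operad $\Op_P$ whose colors are the faces of $P$ and whose operations are the chains of faces $F_1\le\dots\le F_n$. When this operad is Koszul self-dual, its Poincar\'e-Hilbert series gives an involution of a completed tensor algebra, which they call an {\em integrated $A_\infty$-coalgebra}. \\

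Their main result is Koszul self-duality for simplices, cubes and polygons, and they conjecture it for all {\em short} polytopes. Freehedra are short \cite{Pol1}. Associahedra and permutahedra, which motivated the theory, are very far from being short \cite{Pol2}. The paper \cite{AP} therefore ends with a problem: discard some of the chains so that an augmented Koszul self-dual operad remains, at least for associahedra. For chains of length two, the diagonals of \cite{LA} indicate what to keep. The condition for longer chains was left open. \\

We solve this problem for every convex polytope directed by a linear functional $v$. Call a chain {\em coherent} if some line parallel to $v$ passes through the relative interiors of the normal cones of $F_1,\dots,F_n$, in this order. The results are as follows.

\begin{itemize}
\item For every convex polytope $P$ and almost every $v$, the coherent chains span a suboperad $\Op_{P,v}\subset\Op_P$. It is quadratic, Koszul and Koszul self-dual over any field, and its Poincar\'e-Hilbert series gives an involution over $\Z$ (Theorem \ref{main}). For simplices, cubes and polygons no chain is discarded, so this contains the theorems of \cite{AP}.
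\item For a linearly directed polytope, the original operad $\Op_P$ is Koszul self-dual if and only if it equals $\Op_{P,v}$. This equality already follows from the involutive property modulo $2$ (Theorem \ref{original}).
\item The first result does not extend to all the abstract directions allowed in \cite{AP}. A directed $d$-polytope with a self-dual class of chains has $d$ independent paths from source to sink (Theorem \ref{holtklee}). In dimension three, such a class exists exactly when the direction is linear in some realization (Corollary \ref{dimthree}).
\end{itemize}

Here is the reason behind the first result. The marked lines realizing a given chain form a convex cone. For generic $v$, the dimension of this cone is the excess of the chain, and its faces are the ways to factor the chain in the operad. So every component of the Bar construction computes the homology of a sphere. \\

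Several ingredients come from earlier work. For two faces, coherence is the fan displacement rule of Fulton and Sturmfels \cite{FS}, which underlies the diagonals of \cite{MTTV} and \cite{LA}. For cellular strings it is the coherence of Billera and Sturmfels \cite{BS}. Our genericity statement is a linear version of Mather's principle that generic projections are transverse \cite{Mat}. Deducing Koszulity from poset topology goes back to Fresse \cite{Fre} and Vallette \cite{Val}. The way we obtain signs from products of fiber polytopes follows Baues \cite{Bau} and Kapranov, Kontsevich and Soibelman \cite{KKS}. \\

The paper is organized as follows. Section 1 introduces classes of chains and reduces their Bar constructions to posets. Section 2 constructs $\Op_{P,v}$, and Section 3 proves that it is Koszul and self-dual. Section 4 gives examples. Section 5 determines when $\Op_P$ itself is self-dual, and Section 6 treats abstract directions.

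\section{Classes of chains, factorizations and duality}

\subsection{Generalities}
We fix a field $k$. Faces are nonempty, and operads are colored and non-symmetric. A polytope $P$ is {\em directed} if its graph is oriented acyclically so that every face $F$ has one source $\min F$ and one sink $\max F$. We write $F\le G$ if there is a directed path in $P$, possibly of length zero, from $\max F$ to $\min G$.\footnote{In the definition printed in \cite{AP}, $\min$ and $\max$ are interchanged. We take the relation that is used in the proofs there and in \cite{Pol2}.} \\

A {\em chain} is a sequence $c=(F_1,\dots,F_n)$ with $n\ge1$ and $F_1\le\dots\le F_n$. If all its entries lie in a face $F$, the pair $(c;F)$ is an {\em operation}, of {\em excess}
$$e(c;F)=(\dim F-1)-\sum_i(\dim F_i-1).$$
The operation is {\em trivial} if $c=(F)$. The polytope is {\em short} if all nontrivial operations have positive excess. \\

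A {\em string} of a face $F$ is a sequence $(G_1,\dots,G_m)$ of faces of $F$ of positive dimension with $\min G_1=\min F$, $\max G_j=\min G_{j+1}$ and $\max G_m=\max F$. It is {\em proper} if it differs from $(F)$. One sequence of faces {\em absorbs} another if each entry of the second lies in an entry of the first. Strings of $F$ are ordered by $\sigma\preceq\tau$ if $\tau$ absorbs $\sigma$. In that case $\sigma$ is a concatenation of strings of the entries of $\tau$.

\begin{defi}
A {\em class} is a set $\A$ of chains such that
\begin{enumerate}
\item $(F)\in\A$ for every face $F$, and $(u,u)\in\A$ for every vertex $u$;
\item nonempty subsequences of chains in $\A$ are in $\A$;
\item if $(G_1,\dots,G_m)\in\A$, and $c\in\A$ has all its entries in $G_i$, then substituting $c$ for $G_i$ gives a chain in $\A$.
\end{enumerate}
The operad $\Op_\A$ is colored by the faces of $P$. Its basis consists of the operations $(c;F)$ with $c\in\A$, and composition is substitution.
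\end{defi}

The class of all chains gives the operad $\Op_P$ of \cite{AP}. Excess is additive under composition, so it is a weight grading of $\Op_\A$. It produces no signs: all operations have homological degree zero.

\begin{defi}
Fix a class $\A$ and a sequence $c$ of faces of $F$. A {\em factorization} $\phi$ is a splitting $c=c_1\cdots c_m$ into nonempty consecutive blocks, together with a chain $g_\phi=(G_1,\dots,G_m)\in\A$ of faces of $F$, such that $G_j$ contains the entries of $c_j$. We call $G_j$ the {\em face of the block} $c_j$. Put $\phi\le\psi$ if every block of $\phi$ lies in a block of $\psi$ and its face lies in the face of that block. This poset is denoted by $\Fac(c;F)$.
\end{defi}

The greatest element $\hat1$ has $g_{\hat 1}=(F)$. If $c\in\A$, there is a least element $\hat0$ with $g_{\hat 0}=c$, and we write $\oFac(c;F)$ for the poset without $\hat0$ and $\hat1$.

\begin{lem}\label{lattice}
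Any two factorizations have a meet. Every interval of $\Fac(c;F)$ is a product of factorization posets of operations of $\Op_\A$.
\end{lem}

\begin{proof}
Let $\phi$ have blocks $I$ with faces $G_I$, and let $\psi$ have blocks $J$ with faces $K_J$. The meet has the nonempty $I\cap J$ as blocks, with faces $G_I\cap K_J$. We check that these faces form a chain of $\A$. For fixed $I$, the sequence $(G_I\cap K_J)_J$ comes from $g_\psi$ by taking a subsequence and substituting one-term chains, so it is in $\A$. Now substitute these sequences into $g_\phi$.

If $\phi\le\psi$, let $g_J$ be the part of $g_\phi$ lying over $J$. Then $[\phi,\psi]\cong\prod_J\Fac(g_J;K_J)$ by conditions (2) and (3).
\end{proof}

\subsection{Involutions and Koszul duality}
The Poincar\'e-Hilbert endomorphism of $\Op_\A$ acts on noncommutative power series in the faces, with coefficients in $\Z[t^{\pm1}]$, by
$$f_t(F)=\sum_{c=(F_1,\dots,F_n)\in\A,\ F_i\subset F}t^{e(c;F)}F_1\cdots F_n .$$
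Let $\pi$ be the parity automorphism $F\mapsto(-1)^{\dim F-1}F$. We say that $\Op_\A$ has the {\em involutive property} if $f_t\circ\pi$ is an involution. Modulo $2$ this is the property considered in \cite{AP}. Since $\pi f_t\pi=f_{-t}$, it says that $f_t\circ f_{-t}=\operatorname{Id}$. Comparing coefficients, we see that it is equivalent to
\begin{equation}\label{euler}
\sum_{\phi\in\Fac(c;F)}(-1)^{e(g_\phi;F)}=0\quad\text{for every nontrivial operation $(c;F)$ of $\Op_\A$.}
\end{equation}

The complex $\BAR(\Op_\A)(c;F)$ is spanned by the planar trees whose vertices carry nontrivial operations with composite $(c;F)$. The degree of a tree is its number of vertices, and the differential contracts inner edges. Suppose that all nontrivial operations of $\Op_\A$ have positive excess. Then the degree is at most $e(c;F)$, and $\Op_\A$ is {\em Koszul} if the homology is always concentrated in this top degree. The homology in degrees $1$ and $2$ gives minimal generators and relations, so a Koszul operad is quadratic, and this is the usual notion (\cite{Fre}, \cite[Chapter 7]{LV}). We write $\Op_\A^\vee$ for the operad linearly dual to the Bar homology. \\

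In one color, the Koszul dual operad differs from $\Op^\vee$ by an operadic suspension. With many colors each color has its own suspension. Let $L_F=k\cdot[F]$ be a line in degree $\dim F-1$. Define the colored sign operad by
$$\Sg(F_1,\dots,F_n;F)=\operatorname{Hom}(L_F,L_{F_1}\otimes\dots\otimes L_{F_n}),$$
with $\lambda\circ_i\mu=(-1)^{|\lambda||\mu|}(1\otimes\dots\otimes\mu\otimes\dots\otimes1)\lambda$. Thus $\Sg(c;F)$ is a line in degree $-e(c;F)$.

\begin{defi}
$\Op_\A$ is {\em Koszul self-dual} if it is Koszul and $\Op_\A^\vee\cong\Sg\boxtimes\Op_\A$, where $\boxtimes$ is the tensor product in each colored arity.
\end{defi}

For the point this is the usual self-duality of the associative operad. In characteristic $2$ the factor $\Sg$ only changes degrees, and we get the self-duality of \cite{AP}.

\subsection{From trees to factorizations}
Topological terms applied to a finite poset refer to its order complex. Comparable order-preserving maps are homotopic. We also need Quillen's fiber lemma \cite{Qui}. Below, {\em acyclic} means having the $k$-homology of a point.

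\begin{fact}\label{quillen}
Let $\rho\colon X\to Y$ be an order-preserving map of finite posets. If all $\rho^{-1}(Y_{\le y})$ are contractible (resp.\ acyclic), then $\rho$ is a homotopy equivalence (resp.\ an isomorphism on $k$-homology). The same holds with $Y_{\ge y}$.
\end{fact}

\begin{lem}\label{trees}
For any class $\A$ and any nontrivial operation $(c;F)$ of $\Op_\A$,
$$H_i\big(\BAR(\Op_\A)(c;F)\big)\cong\widetilde H_{i-2}\big(\oFac(c;F);k\big).$$
\end{lem}

\begin{proof}
Label an inner edge of a tree by $(I,G)$, where $I$ is the set of leaves above it and $G$ is its color. Nontrivial unary operations are strict inclusions, so different inner edges have different labels. The set of labels determines the tree, and contracting an edge removes its label. Hence the trees are the simplices of a simplicial complex $\mathcal T$, the corolla being the empty simplex. Identify each non-root vertex with its outgoing edge. Then the Bar complex becomes the augmented chain complex of $\mathcal T$, shifted by $2$.

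The inputs of the root vertex of a tree $T$ define a factorization $\rho(T)$, which lies in $\oFac(c;F)$ if $T$ is not the corolla. Contracting an edge can only decrease $\rho(T)$. So $\rho$ is order-preserving on the poset of nonempty simplices. By Fact \ref{quillen}, it suffices to show that the subcomplex $\mathcal T_\phi=\{T:\rho(T)\le\phi\}$ is a cone for each $\phi\in\oFac(c;F)$.

As $\phi\ne\hat0$, some block $I$ of $\phi$ forms a nontrivial operation with its face $G$. Suppose that $T\in\mathcal T_\phi$ lacks the label $(I,G)$. The inputs of its root that lie over $I$ form a consecutive run $K_a,\dots,K_b$ of faces of $G$. Split the root in two, putting $(K_a,\dots,K_b;G)$ at the new upper vertex. This is an operation of $\Op_\A$ by (2). It is nontrivial, since otherwise either $T$ has the label $(I,G)$ or the block is trivial. The inputs of the new root come from $g_\phi$ by substitutions, so they are in $\A$ by (3). The new root is nontrivial because $\phi\ne\hat1$. The resulting tree is in $\mathcal T_\phi$, so $(I,G)$ is a cone point.
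\end{proof}

\section{Main construction}

\subsection{Coherent chains}
Let $P\subset V=\R^N$ be a convex polytope. Let $v\in V^*$ be nonconstant on every edge, and direct $P$ by increasing $v$. For a face $F$, let $V_F$ be the linear space parallel to $F$, and put $H_F=V_F\cap\ker v$. For a functional $y$, let $F^y$ be the face of $F$ on which $y$ is maximal. We will use the standard identity
\begin{equation}\label{perturb}
P^{y+\varepsilon y'}=(P^y)^{y'}\quad\text{for all small }\varepsilon>0 .
\end{equation}

Fix $x\in V^*$ and let $r$ run through $\R$. By \eqref{perturb}, the face $P^{x+rv}$ equals $\min P^{x+r_0v}$ just before a moment $r_0$, and $\max P^{x+r_0v}$ just after it. It equals $\min P$ for $r\ll0$ and $\max P$ for $r\gg0$. A face of positive dimension can occur at only one moment. So the faces of positive dimension that occur form a string $\sigma(x)$ of $P$, and on the remaining open intervals we see the endpoints of its entries.

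\begin{defi}
A sequence of faces $(F_1,\dots,F_n)$ is {\em coherent} if there are $x\in V^*$ and $r_1<\dots<r_n$ such that $F_i=P^{x+r_iv}$ for all $i$. We call $(x,r)$ a {\em witness}.
\end{defi}

By the above, coherent sequences are chains, and they satisfy conditions (1) and (2) in the definition of a class. The coherent strings of $P$ are exactly the $\sigma(x)$. \\

A chain of faces of $F$ is coherent in $F$ if and only if it is coherent in $P$. Indeed, a witness in $P$ is a witness in $F$. Conversely, if $F=P^y$ and $(x,r)$ is a witness in $F$, then $(y+\varepsilon x,\varepsilon r)$ is a witness in $P$ by \eqref{perturb}.

\subsection{Transversality}
Closure under substitution is not automatic.

\begin{defi}
The functional $v$ is {\em transverse} if the sum $H_{F_1}+\dots+H_{F_n}$ is direct for every coherent chain $(F_1,\dots,F_n)$.
\end{defi}

\begin{lem}\label{closure}
The coherent chains form a class if and only if $v$ is transverse.
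\end{lem}

\begin{proof}
Let $v$ be transverse. Let $(x,r)$ be a witness for $(G_1,\dots,G_m)$, and let $F_l=G_i^{y+q_lv}$ with $q_1<\dots<q_n$. By transversality there is $y'\in V^*$ that agrees with $y$ on $H_{G_i}$ and vanishes on $H_{G_j}$ for $j\ne i$. So there are numbers $b_j$ such that $y'+b_iv=y$ on $V_{G_i}$, and $y'+b_jv=0$ on $V_{G_j}$ for $j\ne i$. Put $x'=x+\varepsilon y'$. By \eqref{perturb},
$$P^{x'+(r_j+\varepsilon b_j)v}=G_j\quad(j\ne i),\qquad P^{x'+(r_i+\varepsilon b_i+\varepsilon q_l)v}=F_l .$$
For small $\varepsilon$ these moments are in the right order, so the substituted chain is coherent.

Conversely, suppose that the coherent chains form a class. Let $(G_1,\dots,G_m)$ be coherent, and let $\sum w_j=0$ with $w_j\in H_{G_j}$. Replace an entry $G_i$ of positive dimension by one of its facets $G'$, and take a witness $(x,r)$ for the new chain. Then $x(w_j)=0$ for $j\ne i$, hence $(x+r_iv)(w_i)=0$. The kernel of $x+r_iv$ on $V_{G_i}$ is $V_{G'}$. So $w_i$ is parallel to every facet of $G_i$, and $w_i=0$.
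\end{proof}

\begin{theo}\label{generic}
Let $K\subset\R$ be a subfield such that every $V_F$ is spanned by vectors of $K^N$. If the coordinates $v_1,\dots,v_N$ of $v$ are algebraically independent over $K$, then $v$ is transverse. In particular, almost every $v$ is transverse, and every linear direction of $P$ is induced by a transverse functional.
\end{theo}

\begin{proof}
Such a $v$ is nonconstant on edges. In characteristic zero derivations extend to any field extension, so the derivation $\partial/\partial v_a$ of $K(v_1,\dots,v_N)$ extends to a $K$-linear derivation $\partial_a$ of $\R$. Let $(x,r)$ be a witness for $(F_1,\dots,F_n)$. For $w\in V_{F_i}\cap K^N$ we have $x(w)+r_iv(w)=0$. Applying $\partial_a$ gives
\begin{equation}\label{derived}
(\partial_ax)(w)+(\partial_ar_i)\,v(w)+r_i\,w^{(a)}=0 .
\end{equation}
Here $\partial_a x$ is computed coordinatewise and $w^{(a)}$ is the $a$th coordinate of $w$. Equation \eqref{derived} is $\R$-linear in $w$, so it holds on all of $V_{F_i}$.

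Suppose that $\sum w_i=0$ with $w_i\in H_{F_i}$. Adding the equations \eqref{derived} for the $w_i$, we get $\sum r_iw_i^{(a)}=0$ for all $a$. Thus $(r_iw_i)$ is a relation of the same kind. By iteration, $\sum p(r_i)w_i=0$ for every polynomial $p$. The $r_i$ are distinct, so all $w_i$ vanish.

Finally, we may take for $K$ the countable field generated by the coordinates of the vertices. The excluded $v$ then lie in countably many hypersurfaces, while the functionals inducing a given direction form an open set.
\end{proof}

\begin{defi}
For transverse $v$, we denote by $\Op_{P,v}\subset\Op_P$ the operad of the class of coherent chains.
\end{defi}

Its restriction to the colors contained in a face $F$ is $\Op_{F,v}$. We can now state the main result.

\begin{theo}\label{main}
Let $P$ be any convex polytope and let $v$ be transverse.
\begin{enumerate}
\item All nontrivial operations of $\Op_{P,v}$ have positive excess.
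\item $\Op_{P,v}$ is generated by the operations of excess $1$. Each operation of excess $2$ is a composite of two generators in exactly two ways, and these equalities are defining relations.
\item $\Op_{P,v}$ is Koszul and Koszul self-dual over any field.
\item $\Op_{P,v}$ has the involutive property over $\Z$.
\end{enumerate}
\end{theo}

By (1) and (4), $f_t\circ\pi$ is a $t$-linear involution with constant term $\pi$. Its reduction modulo $2$ makes the cellular chains of $P$ an integrated $A_\infty$-coalgebra in the sense of \cite{AP}.

\section{Koszulity and self-duality}

In this section $v$ is transverse, and operations and factorizations are those of $\Op_{P,v}$.

\subsection{The cone of an operation}
Let $(c;F)$ be an operation with $c=(F_1,\dots,F_n)$. For $(x,\delta)\in V_F^*\times\R^{n-1}$ put $x_i=x+(\delta_1+\dots+\delta_{i-1})v$. Define
$$C(c;F)=\{(x,\delta)\ :\ \delta_i\ge0\text{ and }F^{x_i}\supset F_i\text{ for all }i\}.$$

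\begin{lem}\label{cone}
$C(c;F)$ is a pointed polyhedral cone of dimension $e(c;F)$. Its poset of faces is opposite to $\Fac(c;F)$, and the face corresponding to $\phi$ has dimension $e(g_\phi;F)$.
\end{lem}

\begin{proof}
Choose a vertex $p_i$ of each $F_i$. The cone is given by the equations $x_i|_{V_{F_i}}=0$, the inequalities $\delta_i\ge0$, and the inequalities $x_i(p_i-p)\ge0$ for the vertices $p$ of $F$ outside $F_i$. A witness for $c$ gives a point where all the inequalities are strict. So the cone spans the solution space of the equations.

A dependence among the equations is a family $w_i\in V_{F_i}$ such that $\sum x_i(w_i)$ vanishes identically in $(x,\delta)$. This means that $\sum w_i=0$ and $v(w_{i+1}+\dots+w_n)=0$ for all $i$. Then $w_i\in H_{F_i}$, and transversality gives $w_i=0$. Hence
$$\dim C(c;F)=\dim F+(n-1)-\sum\dim F_i=e(c;F).$$
If all the inequalities are equalities, then $\delta=0$ and $x$ is constant on $F$, so $x=0$. Thus the cone is pointed.

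A point of the cone defines a factorization: cut $c$ wherever $\delta_i>0$, and give the block of $F_i$ the face $F^{x_i}$. Every factorization $\phi$ arises in this way, from a witness for $g_\phi$. The factorization records exactly which inequalities are equalities, and $\phi\le\psi$ means that every equality for $\phi$ is an equality for $\psi$. This identifies the poset of faces. The face of $\phi$ is linearly isomorphic to $C(g_\phi;F)$, which gives its dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for self-duality]
Let $(c;F)$ be nontrivial, of excess $e$. Then $\hat0\ne\hat1$, so the cone is not a point and $e\ge1$. This is (1). The alternating sum of the face numbers of a nonzero pointed cone vanishes. This is \eqref{euler}, so (4) holds.

A cross-section of the cone is a polytope of dimension $e-1$, so $\oFac(c;F)$ is a sphere of dimension $e-2$. By Lemma \ref{trees}, the Bar homology in arity $(c;F)$ is $k$, placed in degree $e$. So the operad is Koszul, and in particular quadratic. For $e=2$ the sphere consists of two points, which are the two decompositions of $(c;F)$. This gives (2).
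\end{proof}

\subsection{Signs}
We now know that $\Op_{P,v}^\vee$ and $\Op_{P,v}$ have the same dimension in every colored arity. To compare their compositions we must give a sign to each generator. For this we use the monotone path polytopes of Billera and Sturmfels \cite{BS}.

\begin{fact}\label{fiber}
For a face $F$ of positive dimension, the Minkowski integral $\Sigma_F=\int (F\cap v^{-1}(h))\,dh$ is a polytope whose affine hull is a translate of $H_F$. Its poset of faces is the poset of coherent strings of $F$, and the face corresponding to $(G_1,\dots,G_m)$ is $\Sigma_{G_1}+\dots+\Sigma_{G_m}$.
\end{fact}

By transversality, this Minkowski sum is the direct product of the $\Sigma_{G_j}$. So the codimension of the face is the excess of the string.

\begin{lem}\label{generators}
Put $a=\min F$ and $b=\max F$. The coherent chains of excess $1$ in $F$ are the following.
\begin{itemize}
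\item If $F$ is a vertex: $(F,F)$.
\item If $F$ is an edge: $(a,F)$, $(F,b)$, $(a)$ and $(b)$.
\item If $\dim F\ge2$: $(a,F)$, $(F,b)$, and the nonempty chains obtained from a coherent string of $F$ of excess $1$ by deleting any set of entries that are edges. Each chain of the last kind comes from only one such string.
\end{itemize}
\end{lem}

\begin{proof}
The listed chains are coherent of excess $1$, and the case of a vertex is clear. Let $\dim F\ge1$. A witness for a chain $c$ in $F$ defines a coherent string $\sigma$ of $F$, and $c$ consists of some entries of $\sigma$ and some number $\nu$ of vertices. Then
$$e(c;F)=e(\sigma;F)+\nu+\sum_{G\in\sigma,\ G\notin c}(\dim G-1),$$
and all the terms are nonnegative. Suppose that $e(c;F)=1$. If $\sigma$ is proper, then $e(\sigma;F)=1$, $\nu=0$, and only edges are omitted. If $\sigma=(F)$, then $\nu\ge1$ because $c$ is nonempty and nontrivial. So $\nu=1$, and $F$ can be omitted only if it is an edge.

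For the last claim, $C(c;F)$ is a ray. So the functional $x\in V_F^*$ in a witness is unique up to positive scaling and adding multiples of $v$, and neither changes $\sigma$.
\end{proof}

Let $T$ be the free unital graded algebra over $\Z$ on symbols $[F]$ of degree $|F|=\dim F-1$.

\begin{lem}\label{signs}
There are signs such that the derivation of $T$ of degree $-1$ given by
$$D[F]=\sum_{\substack{c=(F_1,\dots,F_n)\text{ coherent in }F\\ e(c;F)=1}}\pm[F_1]\cdots[F_n]$$
satisfies $D^2=0$.
\end{lem}

\begin{proof}
Put $\langle F\rangle=1+[F]$ if $F$ is an edge, and $\langle F\rangle=[F]$ if $\dim F\ge2$. Together with the symbols of the vertices, these elements also generate $T$ freely. Orient each $\Sigma_F$, with the positive orientation when it is a point. Let the word $\langle G_1\rangle\cdots\langle G_m\rangle$ of a coherent string of $F$ stand for the corresponding face of $\Sigma_F$, with the product orientation. Let $\partial\langle F\rangle$ be the cellular boundary of $\Sigma_F$, and extend $\partial$ to words by the graded Leibniz rule. This is also the rule for the boundary of a product of cells. So on the words of coherent strings of $F$ the map $\partial$ is the cellular differential of $\Sigma_F$, and $\partial^2=0$.

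For a vertex $u$ put $D[u]=[u]^2$. Since $[u]$ is odd, $D^2[u]=0$. For $w=\langle F\rangle$, with $a=\min F$ and $b=\max F$, put
\begin{equation}\label{twist}
Dw=\partial w+[a]w-(-1)^{|w|}w[b].
\end{equation}
By the Leibniz rule, \eqref{twist} then holds for the word $w$ of any string of $F$, since the two terms at each intermediate vertex cancel. In particular $D\partial w=[a]\,\partial w+(-1)^{|w|}\partial w\,[b]$. Therefore
$$D^2w=[a]\,\partial w+(-1)^{|w|}\partial w\,[b]+[a]^2w-[a]\,Dw-(-1)^{|w|}Dw\,[b]-w[b]^2 ,$$
and substituting \eqref{twist} gives $0$.

It remains to expand $D[F]$ in the original generators. For an edge we get $[a]-[b]+[a][F]-[F][b]$. For $\dim F\ge2$, expanding $\partial\langle F\rangle$ deletes edges from the coherent strings of excess $1$ in all possible ways. The empty word can appear only if $F$ is a polygon. Then $\Sigma_F$ is a segment, and the contributions of its two ends cancel. By Lemma \ref{generators}, every coherent chain of excess $1$ appears exactly once, and nothing else does.
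\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The linear dual of the Bar construction is the free operad on symbols $\xi_\gamma$ of degree $-1$, one for each nontrivial operation $\gamma$. Up to an overall sign, $d\xi_\gamma$ is the sum of $\xi_\alpha\circ_i\xi_\beta$ over all decompositions $\gamma=\alpha\circ_i\beta$ into nontrivial operations. By Koszulity, $\Op_{P,v}^\vee$ is generated by the $\xi_\alpha$ with $\alpha$ of excess $1$, with one relation
$$\xi_\alpha\circ_i\xi_\beta+\xi_{\alpha'}\circ_{i'}\xi_{\beta'}=0$$
for each operation $\gamma=\alpha\circ_i\beta=\alpha'\circ_{i'}\beta'$ of excess $2$.

For a generator $\alpha=(c;F)$, let $D_\alpha\in\Sg(c;F)$ be the corresponding component of $D$. It is nonzero over any field. The component of $D^2=0$ in the arity of $\gamma$ says that $D_\alpha\circ_iD_\beta+D_{\alpha'}\circ_{i'}D_{\beta'}=0$. So $\xi_\alpha\mapsto D_\alpha\otimes\alpha$ defines a map of operads $\Op_{P,v}^\vee\to\Sg\boxtimes\Op_{P,v}$. It is surjective, because every operation is a composite of generators and composites of nonzero elements of $\Sg$ are nonzero. The two sides have the same dimension, $0$ or $1$, in each colored arity. Hence the map is an isomorphism.
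\end{proof}

\section{Examples: from simplices to associahedra}

\begin{lem}\label{allcoherent}
If every string of $P$ is coherent, then $v$ is transverse and $\Op_{P,v}=\Op_P$.
\end{lem}

\begin{proof}
Take any chain $c$. Insert the edges of directed paths before, between and after its entries, and then drop the entries that are vertices. The result is a string, say $\sigma(x)$. Each vertex entry of $c$ equals $P^{x+rv}$ on an open interval of $r$, so $c$ is coherent. Now apply Lemma \ref{closure}.
\end{proof}

We will use the following criterion of Edman, Jiradilok, Liu and McConville \cite[Section 2]{EJLM}. It shows that the hypothesis of the lemma depends only on the direction, not on the functional inducing it.

\begin{fact}\label{ejlm}
Every string of $P$ is coherent if and only if the poset of all strings of $P$ is the poset of faces of a polytope.
\end{fact}

\begin{eg}
The strings of a simplex, of a cube and of a polygon are the faces of a cube, of a permutahedron and of a segment respectively (see \cite{Bau}, \cite{EJLM}). So in these cases $\Op_{P,v}=\Op_P$, and Theorem \ref{main} gives the Koszulity and self-duality theorems of \cite{AP}. For a polygon, the last family in Lemma \ref{generators} consists of the nonempty subsequences of the two boundary paths. These are the edge-sequences of \cite{AP}.
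\end{eg}

\begin{eg}
Let $N(F)$ be the closed normal cone of $F$. By \cite[Section 1.2]{LA}, the face $F\times G$ lies in the image of the cellular diagonal defined by $v$ if and only if $v\in N(G)-N(F)$. For transverse $v$ this says exactly that $(F,G)$ is coherent. Indeed, a witness gives such an expression for $v$. Conversely, if $x\in N(F)$ and $x+v\in N(G)$, then $(F,G)$ comes from the coherent chain $(P^x,P^{x+v})$ by substitution. Thus coherence is the higher analogue of this condition that is asked for at the end of \cite{AP}.
\end{eg}

\begin{eg}
Let $P\subset\R^N$ be a generalized permutahedron, for instance a permutahedron or Loday's associahedron. The face $P^y$ depends only on the relative order of the coordinates of $y$. So coherent chains are obtained as follows: draw $N$ lines in the plane with slopes $v_1,\dots,v_N$, and record their vertical order over $n$ increasing abscissas.

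In Theorem \ref{generic} we can take $K=\mathbb{Q}$. By the Lindemann--Weierstrass theorem, the vector $v_a=\exp\sqrt{p_a}$, where $p_a$ is the $a$th prime, is transverse for all these polytopes at once. Its coordinates are monotone, so it induces the weak order on permutahedra and the Tamari order on associahedra. We obtain Koszul self-dual operads for both families in every dimension.
\end{eg}

\section{Self-duality of the original operad}

Now we show that our construction discards chains only when it has to. We need the theorem of Billera, Kapranov and Sturmfels \cite{BKS}.

\begin{fact}\label{bks}
For a $d$-polytope with a generic linear functional, the poset of all proper strings is homotopy equivalent to $S^{d-2}$.
\end{fact}

\begin{theo}\label{original}
Let $P$ be directed by any functional $v$ that is nonconstant on edges. The following are equivalent.
\begin{enumerate}
\item $\Op_P$ is Koszul self-dual.
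\item For every nontrivial operation, the total homology of $\BAR(\Op_P)$ in its arity is one-dimensional.
\item $\Op_P$ has the involutive property.
\item $\Op_P$ has the involutive property modulo $2$.
\item Every string of $P$ is coherent.
\item The functional $v$ is transverse and $\Op_P=\Op_{P,v}$.
\end{enumerate}
Each of these conditions implies that $P$ is short.
\end{theo}

\begin{proof}
Lemma \ref{allcoherent} gives $(5)\Rightarrow(6)$. By Theorem \ref{main}, (6) implies (1), (3) and shortness. The implications $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$ are clear. In the rest of the proof, factorizations refer to the class of all chains. By \eqref{euler}, condition (4) says that each nontrivial operation has an even number of them. \\

$(2)\Rightarrow(4)$. Let $b(c;F)$ be the number of trees spanning $\BAR(\Op_P)(c;F)$, with $b=1$ for trivial operations. By (2) all these numbers are odd. Cutting a tree above its root vertex gives, for nontrivial $(c;F)$,
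$$b(c;F)=\sum_{\phi\ne\hat1}\ \prod_jb(c_j;G_j),$$
where $c_j$ and $G_j$ are the blocks of $\phi$ and their faces. So the number of factorizations other than $\hat1$ is odd. \\

$(4)\Rightarrow(5)$. By Fact \ref{ejlm} and Theorem \ref{generic}, we may assume that $v$ is transverse and separates the vertices. We prove by induction on $d=\dim F$ that all strings of a face $F$ are coherent. This is clear for $d\le2$, so let $d\ge3$.

By induction and Fact \ref{fiber}, the strings below a proper string $(G_1,\dots,G_m)$ are the faces of $\prod\Sigma_{G_j}$. So the proper strings of $F$ are the cells of a regular CW-complex $X$, homeomorphic to their order complex \cite{Bj1}. By Fact \ref{bks}, $X\simeq S^{d-2}$. By Lemma \ref{closure}, the coherent proper strings form a subcomplex $X_0$. By Fact \ref{fiber}, it is a sphere of dimension $d-2$.

Consider a factorization of a proper string $\sigma$ in $F$. Two consecutive blocks share a vertex $u$, so their faces $K$ and $K'$ satisfy $u\le\max K\le\min K'\le u$. The first face contains $\min F$ and the last contains $\max F$. Thus the factorizations of $\sigma$ are just the strings $\tau\succeq\sigma$. Leaving out $\sigma$ and $(F)$, we see from (4) that {\em every cell of $X$ lies in the boundary of an even number of cells.}

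Let $Y\subsetneq X$ be any subcomplex, and let $m$ be the largest dimension of a cell outside $Y$. If an $(m-1)$-cell is outside $Y$, then all the cells above it are $m$-cells outside $Y$, and their number is even. So the sum of all $m$-cells outside $Y$ is a relative cycle modulo $2$. It is not a boundary, by the choice of $m$. Hence
\begin{equation}\label{top}
H_m(X,Y;\mathbb{F}_2)\ne0 .
\end{equation}
We have $\dim X\ge d-2\ge1$, so taking $Y=\varnothing$ shows that $\dim X=d-2$. Then the fundamental class of $X_0$ cannot be a boundary in $X$. So $X_0\to X$ is an isomorphism on homology modulo $2$, and $H_*(X,X_0;\mathbb{F}_2)=0$. By \eqref{top}, $X_0=X$.
\end{proof}

In the computer experiments of \cite{AP}, the involutive property failed for every polytope that was not short. For linear directions, the theorem shows that this always happens.

\begin{rem}\label{products}
Let $Q$ be a polygon with a directed path of three edges $E_1,E_2,E_3$, such as the Tamari pentagon. The chain $(E_1\times E_1,E_2\times E_2,E_3\times E_3)$ has excess $0$ in $Q\times Q$. So $Q\times Q$ is not short, and $\Op_{Q\times Q}$ is not self-dual. Thus products preserve neither property, contrary to what is stated in \cite{AP}; the conclusion drawn there for cubes is nevertheless true, as we saw in Section 4. Since $\Op_{Q\times Q}$ is the product of two copies of $\Op_Q$, no self-dual modification of $P\mapsto\Op_P$ that leaves polygons unchanged can be monoidal for this product of operads.
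\end{rem}

\section{Abstract directions}

One may ask whether every directed polytope, linear or not, has a class with a Koszul self-dual operad. There is an obstruction. Holt and Klee \cite{HK} proved that a linearly directed $d$-polytope has $d$ directed paths from source to sink that are {\em independent}, meaning that no two share any other vertex. It turns out that self-duality alone forces this.

\begin{theo}\label{holtklee}
Let $P$ be a directed polytope of dimension $d\ge2$. If $\Op_\A$ is Koszul self-dual for some class $\A$, then $P$ has $d$ independent directed paths from its source to its sink.
\end{theo}

We use the following standard tools in their homological form; see \cite{Qui}, \cite[Section 10]{Bj2} and \cite[Lecture 5]{Wac}.

\begin{fact}\label{tools}
All posets and complexes below are finite.
\begin{enumerate}
\item Let $R\subset X\times Y$ be closed under decreasing the first coordinate and increasing the second. If all fibers of $R$ over points of $X$ and over points of $Y$ are acyclic, then $X$ and $Y$ have the same homology.
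\item If a complex is covered by subcomplexes whose nonempty intersections are all acyclic, then it has the homology of the nerve of the cover.
\item Let the order complex of $M$ be a $k$-homology manifold with the homology of a sphere of its own dimension. If a subposet of $M$ is acyclic, then so is its complement (Alexander duality).
\item If the proper parts of two bounded posets have the homology of $S^{i-2}$ and $S^{j-2}$, then the proper part of their product has the homology of $S^{i+j-2}$.
\end{enumerate}
\end{fact}

Fix $\A$ as in the theorem. By Lemma \ref{trees}, $\oFac(c;F)$ has the homology of $S^{e(c;F)-2}$ for every nontrivial operation. By Lemma \ref{lattice} and Fact \ref{tools}(4), an open interval $(\phi,\psi)$ has the homology of a sphere of dimension $e(g_\phi;F)-e(g_\psi;F)-2$. Links in the order complex are joins of open intervals. So $\oFac(c;F)$ satisfies the hypothesis of Fact \ref{tools}(3). This is all that we use about $\A$, and it is unchanged if we reverse all edges and all chains.

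\begin{lem}\label{actions}
For every face $F$, the chains $(F,\max F)$ and $(\min F,F)$ are in $\A$.
\end{lem}

\begin{proof}
By symmetry it is enough to treat the first chain. We use induction on $\dim F$; for vertices the claim is part of the definition of a class. Let $b=\max F$, and let $G$ be a facet of $F$ containing $b$. Then $(G,b;F)$ is an operation of $\Op_\A$ of excess $2$. Its poset $\oFac$ is an antichain with the homology of $S^0$, so it has two elements. There are only two candidates: one block with face $G$, and two blocks with faces $F$ and $b$. Hence $(F,b)\in\A$.
\end{proof}

Put $s=\min P$ and $z=\max P$. Choose an injective real function $h$ on the vertices that increases along edges. Let $S$ be the poset of proper strings of $P$ that belong to $\A$. Call $c\in\A$ {\em inner} if none of its entries is $s$, $z$ or $P$, and let $S(c)\subset S$ consist of the strings that absorb $c$. \\

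Suppose that $\sigma\in S$ absorbs a sequence $c=(F_1,\dots,F_n)$ in which no entry is $z$ and $h(\min F_i)$ is weakly increasing. The last entry of $\sigma$ containing $F_i$ is the entry $G$ with $h(\min G)\le h(\min F_i)<h(\max G)$. Grouping the $F_i$ according to this entry defines a factorization $\phi_\sigma\in\Fac(c;P)$.

\begin{lem}\label{acyclic}
$S(c)$ is acyclic for every inner chain $c$.
\end{lem}

\begin{proof}
Let $\ell(c)$ be the length of the union of the intervals $[h(\min F_i),h(\max F_i)]$. It takes finitely many values, and we use descending induction on it.

Suppose first that $c$ has no gaps: $\min F_1=s$, $\max F_i=\min F_{i+1}$ for all $i<n$, and $\max F_n=z$. Then the entries of positive dimension form the least element of $S(c)$, and we are done.

Otherwise, after reversing the direction if necessary, there is an $i$ such that $a=\max F_i$ differs from $\min F_{i+1}$, or from $z$ if $i=n$. Note that $a\ne s,z$. Insert $a$ after $F_i$. By Lemma \ref{actions} we get an inner chain $c^+$. For a factorization $\phi$ of $c^+$, let $G_\phi$ be the face of the block containing the new entry. Split $\oFac(c^+;P)$ into
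$$\Psi=\{\phi:\max G_\phi=a\}\qquad\text{and}\qquad\Phi=\{\phi:\max G_\phi\ne a\}.$$

{\em Step 1: $\Phi$ is acyclic.} Let $\alpha\in\Psi$ have the block $(F_i,a)$ with face $F_i$, all its other blocks being trivial. We claim that each $\phi\in\Psi$ has a join with $\alpha$, which lies in $\Psi$. If $F_i$ and the new entry are in one block of $\phi$, then $\phi\ge\alpha$. If not, let $G'$ be the face of the block of $F_i$. Then $a\le\max G'\le\min G_\phi\le a$, so $\max G'=a$ and $G_\phi=a$. Since $a$ is followed by a gap, the new entry is alone in its block. Merging this block into the previous one, with face $G'$, gives the join. It is not $\hat1$, since $\max G'\ne z$. Now $\phi\le\phi\vee\alpha\ge\alpha$ contracts $\Psi$. By Fact \ref{tools}(3), $\Phi$ is acyclic.

{\em Step 2: $S(c)$ has the homology of $\Phi$.} We apply Fact \ref{tools}(1) to
$$R=\{(\phi,\sigma)\in\Phi\times S(c)\ :\ \sigma\text{ absorbs }g_\phi\}.$$
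The fiber over $\phi$ is $S(g_\phi)$. No entry of $g_\phi$ is $s$ or $z$, because $c^+$ is inner. An entry equal to $P$ would therefore be the only entry, which is excluded by $\phi\ne\hat1$. So $g_\phi$ is inner. Its intervals cover those of $c$, and the interval of $G_\phi$ extends into the gap after $a$. Hence $\ell(g_\phi)>\ell(c)$, and the fiber is acyclic by induction.

The fiber $\Phi_\sigma$ over $\sigma$ contains the factorization $\phi_\sigma$ of $c^+$. Let $\phi\in\Phi_\sigma$. The face $G_\phi$ lies in an entry of $\sigma$ that contains $a$ and does not end at $a$. That entry must be $G_{\phi_\sigma}$. So $G_{\phi\wedge\phi_\sigma}=G_\phi$, and $\phi\wedge\phi_\sigma\in\Phi_\sigma$. Thus $\phi\ge\phi\wedge\phi_\sigma\le\phi_\sigma$ contracts $\Phi_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holtklee}]
Taking the first entry of a string maps $S$ to the poset of faces $G$ with $s\subsetneq G\subsetneq P$. This poset is the boundary of the vertex figure at $s$. The preimage of the set of faces containing $G$ is $S(G)$, which is acyclic by Lemma \ref{acyclic}. By Fact \ref{quillen}, $S$ has the homology of $S^{d-2}$.

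Let $U$ consist of the edge $sz$, if there is one, together with a set of vertices other than $s$ and $z$ that meets all the other directed paths from $s$ to $z$. By Menger's theorem it suffices to show that $|U|\ge d$. Every string absorbs the edges of some directed path from $s$ to $z$. So the sets $S(u)$, $u\in U$, cover $S$. They are closed upwards, so their order complexes cover that of $S$.

We check that every nonempty intersection of these sets is acyclic. If it involves the edge $sz$, it consists of the strings $(G)$ with $G$ a proper face containing $sz$ and some given vertices, so it has a least element. Otherwise it is $S(u_1)\cap\dots\cap S(u_m)$ for vertices with $h(u_1)<\dots<h(u_m)$. Each $\sigma$ in the intersection gives a factorization $\phi_\sigma$ of the sequence $(u_1,\dots,u_m)$. Let $\phi$ be the meet of all these factorizations (Lemma \ref{lattice}). The chain $g_\phi$ is inner, absorbs all the $u_j$, and is absorbed by all these $\sigma$. So the intersection is $S(g_\phi)$, which is acyclic.

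By Fact \ref{tools}(2), the nerve has nonzero reduced homology in degree $d-2$. Such a simplicial complex has at least $d$ vertices.
\end{proof}

Mihalisin and Klee \cite{MK} proved that if a directed $3$-polytope has three independent paths from source to sink, then its direction is induced by a linear functional on a combinatorially equivalent polytope. Together with Theorems \ref{generic}, \ref{main} and \ref{holtklee}, this gives a complete answer in dimension three.

\begin{cor}\label{dimthree}
A directed $3$-polytope has a class with a Koszul self-dual operad if and only if its direction is linear in some convex realization.
\end{cor}

\begin{eg}
Direct the $3$-cube by the two paths
$$s\to u\to p\to q\to w\to z,\qquad u\to p'\to q'\to w$$
and the four further edges $s\to q$, $s\to q'$, $p\to z$, $p'\to z$. The facets are $supq$, $sup'q'$, $sqwq'$, $upzp'$, $pqwz$ and $p'q'wz$, and each has one source and one sink. The sinks lie in $\{q,q',w,z\}$, the sources lie in $\{s,u,p,p'\}$, and no edge leads from the first set to the second. So no chain contains two facets, and the cube is short.

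However, every directed path from $s$ to $z$ meets $u$ or $w$. By Theorem \ref{holtklee}, no class on this cube has a Koszul self-dual operad. In particular, the conjecture of \cite{AP}, which is stated for abstract directions, fails for this non-linear direction and cannot be repaired by passing to a smaller class. For $\Op_P$ one can see the failure directly. The operation $(su,wz;P)$ has excess $2$, and either edge can be enlarged to either of its two facets. So the sum \eqref{euler} equals $1-4+1$.
\end{eg}

In dimensions $\ge4$ we do not know which non-linear directions admit a self-dual class. We also do not construct the monoidal category of integrated $A_\infty$-coalgebras proposed in \cite{AP}. By Remark \ref{products}, it cannot be obtained by simply multiplying the operads.

\begin{thebibliography}{MTTV}

\bibitem[AP]{AP} S. Arkhipov, D. Poliakova, {\em From polytopes to operads and back}, arXiv:2112.13743.

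\bibitem[Bau]{Bau} H. J. Baues, {\em Geometry of loop spaces and the cobar construction}, Mem. Amer. Math. Soc. 25 (1980), no. 230.

\bibitem[BKS]{BKS} L. J. Billera, M. M. Kapranov, B. Sturmfels, {\em Cellular strings on polytopes}, Proc. Amer. Math. Soc. 122 (1994), 549--555.

\bibitem[BS]{BS} L. J. Billera, B. Sturmfels, {\em Fiber polytopes}, Ann. of Math. 135 (1992), 527--549.

\bibitem[Bj1]{Bj1} A. Bj\"orner, {\em Posets, regular CW complexes and Bruhat order}, European J. Combin. 5 (1984), 7--16.

\bibitem[Bj2]{Bj2} A. Bj\"orner, {\em Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[EJLM]{EJLM} R. Edman, P. Jiradilok, G. Liu, T. McConville, {\em Zonotopes whose cellular strings are all coherent}, arXiv:1801.09140.

\bibitem[Fre]{Fre} B. Fresse, {\em Koszul duality of operads and homology of partition posets}, Contemp. Math. 346 (2004), 115--215.

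\bibitem[FS]{FS} W. Fulton, B. Sturmfels, {\em Intersection theory on toric varieties}, Topology 36 (1997), 335--353.

\bibitem[HK]{HK} F. Holt, V. Klee, {\em A proof of the strict monotone 4-step conjecture}, Contemp. Math. 223 (1999), 201--216.

\bibitem[KKS]{KKS} M. Kapranov, M. Kontsevich, Y. Soibelman, {\em Algebra of the infrared and secondary polytopes}, Adv. Math. 300 (2016), 616--671.

\bibitem[LA]{LA} G. Laplante-Anfossi, {\em The diagonal of the operahedra}, arXiv:2110.14062.

\bibitem[LV]{LV} J.-L. Loday, B. Vallette, {\em Algebraic operads}, Springer, 2012.

\bibitem[MTTV]{MTTV} N. Masuda, H. Thomas, A. Tonks, B. Vallette, {\em The diagonal of the associahedra}, arXiv:1902.08059.

\bibitem[Mat]{Mat} J. N. Mather, {\em Generic projections}, Ann. of Math. 98 (1973), 226--245.

\bibitem[MK]{MK} J. Mihalisin, V. Klee, {\em Convex and linear orientations of polytopal graphs}, Discrete Comput. Geom. 24 (2000), 421--436.

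\bibitem[Pol1]{Pol1} D. Poliakova, {\em Freehedra are short}, arXiv:2112.15150.

\bibitem[Pol2]{Pol2} D. Poliakova, {\em Asymptotic lengths of permutahedra and associahedra}, arXiv:2501.08431.

\bibitem[Qui]{Qui} D. Quillen, {\em Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\bibitem[Val]{Val} B. Vallette, {\em Homology of generalized partition posets}, J. Pure Appl. Algebra 208 (2007), 699--725.

\bibitem[Wac]{Wac} M. L. Wachs, {\em Poset topology: tools and applications}, in: Geometric Combinatorics, IAS/Park City Math. Ser. 13, 2007, 497--615.

\end{thebibliography}

\end{document}
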